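\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Completing jump-diffusion models with arbitrary vanilla options,
with applications in credit risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pricing by replication in a jump-diffusion model requires a certain hedging
matrix to be invertible. Hoogland, Neumann and Vellekoop assume this, or
arrange it by adding artificial contracts. We prove that ordinary options
suffice, whichever ones are chosen. If a stock is driven by one Wiener process
and $R$ kinds of jumps, then the bond, the stock and any $R$ distinct calls
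form a complete market. With fewer calls, and positive intensities, not even
one further call can be replicated. Volatility, jump sizes and intensities may
depend on the stock price, and bankruptcy and default contagion are allowed.
Volatility and jump sizes are taken to be real analytic. Without analyticity
the result holds for almost all strikes, and a smooth counterexample shows that
exceptions occur. For several stocks with common jumps and constant
coefficients we give a necessary and sufficient condition for completeness,
which again involves neither strikes nor maturities.
\end{abstract}

\section{Introduction}

Since the work of Merton \cite{Merton}, jumps have been the standard way to
put crashes and defaults into a price model. They come at a cost: the stock
and the bond no longer span the risks in the market. Hoogland, Neumann and
Vellekoop \cite{HNV} take as many tradables as needed, and derive a numeraire
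invariant pricing equation with explicit hedge ratios. Their result is
conditional on the invertibility of a matrix built from the volatilities and
jump sizes of the tradables. For a stock with $R$ jump sizes they meet this
condition by adding $R$ virtual contracts, one for each jump. The resulting
hedge cannot be traded.

The contracts which can be traded are calls and puts, and the idea of
completing a market with them goes back to Ross \cite{Ross}. But the jump
sizes of an option are not at the modeler's disposal. They come out of the
pricing equation, so that invertibility has to be proved.

Most of what is known concerns continuous prices. One option completes a model
with one stochastic volatility factor, under various conditions
\cite{BR,RT,DO,Schwarz,AT}. In higher dimensions, analyticity in time is used
to propagate non-degeneracy backwards from the terminal date
\cite{AR,HMT,KPr}. Davis and Ob\l\'oj \cite{DO} reduce completeness, for
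analytic prices, to invertibility at a single point. They pose two open
problems: to show that given options complete higher-dimensional models, and
to extend the theory to discontinuous prices.

With jumps, Corcuera, Nualart and Schoutens \cite{CNS} complete L\'evy markets
with specially designed power-jump assets. Cheridito and Wugalter \cite{CW}
hedge with bonds and options in affine models with finitely many jump sizes,
provided that the instruments are not redundant. Kramkov and Pulido \cite{KPu}
show that almost every member of an analytic family of markets is complete if
one member is. To our knowledge, no earlier result shows that an arbitrary
prescribed set of vanilla options hedges an arbitrary finite number of jumps.

In this article we remove the invertibility hypothesis. We find
\begin{itemize}
\item For one stock with $R$ state dependent jumps, any $R$ distinct vanilla
options complete the market, and this number is sharp (Theorem~\ref{th:main})
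\item The analyticity used for this cannot be weakened to smoothness, but is
not needed for almost all strikes
\item For several stocks with constant coefficients, completeness is decided
by counting dimensions (Theorem~\ref{th:multi})
\end{itemize}
We borrow the use of analyticity in time from the articles above. The new step
is the way to show that the hedging determinant is not identically zero. We
let the time to maturity tend to zero along a circle tangent to the imaginary
axis. There the Gaussian terms generated by the kinks of the payoffs oscillate
instead of decaying. They dominate the time derivative of the prices, and
their frequencies can be told apart.

The article is arranged as follows. Section 2 sets up the model and the
hedging matrix. Section 3 contains the main theorem, its proof and the
counterexample. Section 4 deals with several stocks and section 5 with credit
risk. The estimates in complex time are proved in the appendix.

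\section{Tradables and hedges}

\subsection{The dynamics}

We take the bond as numeraire and work under a pricing measure $\Q$. The real
world measure may be any equivalent one. The state of the market consists of
the stock price $S=e^x$ and a credit state $\chi$ in a finite set. With the
coefficients evaluated just before time $t$,
\begin{equation}\label{eq:sde}
\frac{dS_t}{S_{t-}}=\sigma(x)\,dW_t+\sum_{r=1}^R\big(\alpha_r(x,\chi)-1\big)
\big(dN^r_t-\lambda_r(t,x,\chi)\,dt\big).
\end{equation}
The counting processes $N^r$ have intensities $\lambda_r\ge0$ and no common
jumps. When $N^r$ jumps, $\chi$ changes to a state $\chi_r$ determined by
$\chi$ and $r$. One of the events may be bankruptcy: then $\alpha_r\equiv0$,
and nothing happens afterwards. For the other events we write
$J_r=\log\alpha_r$, and we put $J_0=0$, $\chi_0=\chi$. Let $C^k_b$ denote the
functions of $x$ with bounded continuous derivatives of orders $0$ to $k$. We
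fix a horizon $T^*$ and always assume
\begin{itemize}
\item[(A1)] $\sigma\in C^2_b$ with $\inf\sigma>0$, and $J_r\in C^1_b$ with
$\inf|J_r-J_s|>0$ for $r\ne s$, the index $0$ included.
\item[(A2)] Each map $t\mapsto\lambda_r(t,\cdot,\chi)$ extends holomorphically
to a complex neighborhood of $[0,T^*]$, with values in $C^1_b$.
\end{itemize}
Condition (A2) holds for all time independent intensities in $C^1_b$. Where
stated, we also assume
\begin{itemize}
\item[(B)] $\sigma$ and the $J_r$ are real analytic in $x$.
\end{itemize}
The stock model with $R$ distinct constant jump sizes in \cite{HNV} satisfies
all three conditions. A volatility $s(t)\sigma(x)$, with $s$ positive and
analytic on $[0,T^*]$, reduces to Eq.~(\ref{eq:sde}) by a change of clock.

It is convenient to use the coordinate $y=\Lambda(x)=\int_0^x dz/\sigma(z)$.
Between jumps $dY_t=dW_t+\mu\,dt$, where
\[
\mu=-\frac{\sigma+\sigma'}{2}-\frac1\sigma\sum_{r=1}^R\lambda_r(\alpha_r-1).
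\]
From $z_0=(y,\chi)$ an event $r$ other than bankruptcy leads to
\[
z_r=(y_r,\chi_r),\qquad y_r=\Lambda\big(x+J_r(x,\chi)\big).
\]
We call these points, with $z_0$ included, the \emph{nodes}. By (A1) the
differences $y_r-y_s$ are bounded and bounded away from zero. In particular
the order of the nodes does not depend on $x$.

The model can be constructed from a Wiener process and independent unit rate
Poisson processes by a Girsanov transformation with bounded integrands. This
gives two standard facts. First, on survival $Y_t$ has a density for $t>0$,
because of the Gaussian increment since the last jump. Second, every local
martingale is a constant plus integrals with respect to $W$ and the
compensated $N^r$. Indeed, this representation holds for the reference
processes and is preserved by an absolutely continuous change of measure
\cite[Theorems III.4.34 and III.5.24]{JS}.

\subsection{The hedging matrix}

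An option is specified by a strike $K>0$, counted in bonds, and a maturity in
$(0,T^*]$. Options are \emph{distinct} if these pairs differ. Up to a static
position in bond and stock, and a sign, both the call and the put equal the
claim with payoff $\min(S,K)$. We use the price $u$ of this claim, its
conditional expectation under $\Q$, to represent the option. It is bounded and
vanishes at bankruptcy.

To a price function $f$ we attach the column
\[
Df=\big(\pd_yf(z_0),\,f(z_0),\,f(z_1),\ldots,f(z_R)\big)^{\top},
\]
where for bankruptcy $f(z_r)$ means the value at $S=0$. It lists the exposure
to $W$, the present value and the values after each jump. For $n$ options the
\emph{hedging matrix} is
\[
A(t,x,\chi)=\big(D1,\,DS,\,Du_1,\ldots,Du_n\big).
\]
By It\^o's rule, holdings $\phi$ hedge a claim with price $V$ when $A\phi=DV$.
For $n=R$, dividing each column by the price of its tradable and exchanging
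the first two rows gives the matrix assumed invertible in \cite{HNV}.

The market is \emph{complete} on $[0,T]$ if, for every integrable functional
of the path of $(S,\chi)$ up to $T$, the martingale of conditional
expectations is a constant plus a vector stochastic integral with respect to
the traded prices.

\subsection{A simple example}

Take $R=1$, constant coefficients, $\alpha>0$ and a call with price $C$. Up to
a nonzero factor, $\det A$ equals
\[
C(\alpha S)-C(S)-(\alpha-1)S\,\pd_SC(S),
\]
which is positive before maturity by strict convexity. For $R\ge2$ convexity
no longer decides the matter. Nor can we start from invertibility at maturity.
Suppose that the options expire together and that their log-strikes are
further apart than the highest and lowest log-price at the nodes. Then the
nodes straddle at most one strike, and the terminal matrix has rank at most
three for \emph{every} stock price at which it is defined.

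\section{The general case}

\begin{theorem}\label{th:main}
Assume {\rm(A1), (A2)} and {\rm(B)}. Take any $n$ distinct options, and let
$T$ be their earliest maturity.
\begin{itemize}
\item[\rm(a)] If $n\le R$, then $A$ has full column rank $n+2$ for every
$\chi$ and almost every $(t,x)\in[0,T)\times\R$.
\item[\rm(b)] If $n\ge R$, then bond, stock and options form a complete market
on $[0,T]$.
\item[\rm(c)] If $n<R$ and all intensities are positive in the initial credit
state, then the price of a further distinct option cannot be replicated on any
interval $[0,t_0]$, $t_0>0$.
\end{itemize}
Without {\rm(B)}, statements {\rm(a)} and {\rm(b)} hold for any maturities and
Lebesgue almost every vector of strikes.
\end{theorem}

\subsection{The first step: complex time to maturity}

Choose a bounded, open, convex neighborhood $\mathcal U\subset\C$ of $[0,T^*]$
on which the $\lambda_r$ and their time derivatives are bounded in $C^1_b$.
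For an option with strike $K$ and maturity $T$, put $\tau=T-t$ and
\begin{gather*}
\Omega=\{\tau:\re\tau>0,\ T-\tau\in\mathcal U\},\qquad k=\Lambda(\log K),\\
B(y,\chi)=\int_0^y\mu(T,z,\chi)\,dz,\qquad
F(y,\chi)=\frac{\sigma(\log K)K}{2\sqrt{2\pi}}\,e^{B(k,\chi)-B(y,\chi)}.
\end{gather*}
Here and below, coefficients are regarded as functions of $y$ when convenient.
The following lemma is proved in the appendix. It does not use (B).

\begin{lemma}\label{le:asym}
The price $u$ is of class $C^{1,2}$ before maturity. For $y\ne k$, both $u$
and $\pd_yu$ extend holomorphically to $\tau\in\Omega$. Put $d=y-k$,
$q=d^2/2$ and $w=1/\tau$. As $w=1+\ii\omega$ with $\omega\to+\infty$,
\begin{gather*}
\pd_\tau u=-w^{1/2}\big(Fe^{-wq}+o(1)\big),\qquad
\tau\,\pd_\tau\pd_yu=w^{1/2}\big(d\,Fe^{-wq}+o(1)\big),\\
|u|+|\pd_yu|=o(|w|^{1/2}).
\end{gather*}
\end{lemma}

Along this curve $|e^{-wq}|$ is constant. So every node feels every strike at
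the same order of magnitude, however far apart they are.

\subsection{Options with a common maturity}

Consider $p$ options with maturity $T$ and strikes ordered so that
$k_1>\dots>k_p$. Fix $\chi$. We write $d_{rj}=y_r-k_j$, $q_{rj}=d_{rj}^2/2$,
and $F_{rj}$ for the amplitude of option $j$ at node $r$. Until the end of
section~\ref{sec:mat}, sums over $r$ run over the nodes.

\begin{lemma}\label{le:key}
Under {\rm(B)} the following holds for all $x$ outside a discrete set. Let
\begin{equation}\label{eq:ell}
\ell_a(\tau)f=\sum_rc_{ar}(\tau)f(z_r)-\tau\beta_a(\tau)\,\pd_yf(z_0),
\qquad a=1,\ldots,p,
\end{equation}
be any functionals with coefficients holomorphic at $\tau=0$, such that
$\ell_a(\tau)S=0$ and the vectors $(c_a(0),\beta_a(0))$ are linearly
independent. Then the matrix $\Phi_{aj}=\ell_a(\tau)u_j(\tau)$ has a
determinant which does not vanish identically for small $\tau\in\Omega$.
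Without {\rm(B)}, the same holds for each $x$ and almost all strikes.
\end{lemma}

We exclude the cases where some $d_{rj}$ vanishes, and suppose that
$\det\Phi\equiv0$. In this subsection we deduce an identity between
exponentials. In the next we show that it is impossible.

Write $c_{ar},\beta_a$ for the values at $\tau=0$, and put
\[
\gamma_{arj}=c_{ar}+\beta_ad_{0j}\delta_{r0},\qquad
Z_{aj}(w)=\sum_r\gamma_{arj}\frac{F_{rj}}{q_{rj}}\,e^{-wq_{rj}}.
\]
By the last estimate of Lemma~\ref{le:asym}, differentiating the coefficients
of $\ell_a$ contributes only $o(|w|^{1/2})$ to $\pd_\tau\Phi$. Since
$d\tau/dw=-w^{-2}$, the other two estimates give
\[
-w^{3/2}\,\frac{d\Phi}{dw}=Z'(w)+o(1).
\]
By recurrence of the linear flow on a torus, there are $\omega_\nu\to\infty$
with $e^{-\ii\omega_\nu q_{rj}}\to1$ for all $r,j$. Integrating from
$w_\nu=1+\ii\omega_\nu$, we find for each real $\eta$
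\begin{equation}\label{eq:window}
-w_\nu^{3/2}\,\Phi\big|_{w=w_\nu+\ii\eta}=C_\nu+Z(1+\ii\eta)+o(1),
\end{equation}
where the matrix $C_\nu$ does not depend on $\eta$.

The $C_\nu$ contain the intrinsic values of the options and need not be
bounded. Take singular value decompositions $C_\nu=P_\nu\Sigma_\nu P'_\nu$.
Along a subsequence the unitary factors converge, $m$ singular values converge
and the others tend to infinity. Divide the determinant of
Eq.~(\ref{eq:window}), which is zero, by the product of the diverging singular
values. If $m=0$ its modulus tends to one, which is absurd. Hence $m\ge1$, and
in the limit
\[
\det\big(UZ(w)\tilde U+C\big)=0,\qquad\re w=1.
\]
Here $U$ consists of $m$ rows of $\lim P_\nu^{-1}$, $\tilde U$ of $m$ columns
of $\lim(P'_\nu)^{-1}$, and $C$ is constant. We absorb $U$ into the
coefficients. We are then left with $m$ independent vectors $(c_a,\beta_a)$
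and a $p\times m$ matrix $\tilde U$ of rank $m$, such that
\begin{equation}\label{eq:identity}
\det\big(Z(w)\tilde U+C\big)\equiv0,\qquad\sum_rc_{ar}S(z_r)=0.
\end{equation}

\subsection{Separating the frequencies}

When expanded, the determinant in Eq.~(\ref{eq:identity}) is a linear
combination of exponentials $e^{-wQ}$. Each \emph{frequency} $Q$ is a sum of
at most $m$ of the $q_{rj}$. Exponentials with different frequencies are
linearly independent, so we need one frequency whose terms do not cancel.

\subsubsection{Almost all strikes}

Regard the determinant as a polynomial in variables $\zeta_{rj}$ standing for
$e^{-wq_{rj}}$. Column $j$ of $Z$ contributes a matrix of rank at most one to
$Z\tilde U$. So a monomial contains at most one variable $\zeta_{r(j),j}$ for
each $j$. Its frequency is $\frac12\sum_j(y_{r(j)}-k_j)^2$, summed over the
strikes which occur. Different monomials give different polynomials in
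$(k_1,\ldots,k_p)$. For almost all strikes their values differ too, and then
Eq.~(\ref{eq:identity}) must hold for all values of the $\zeta_{rj}$.

But for each $j$ the $m$ vectors $(\gamma_{arj})_r$ are independent. Indeed,
in a vanishing combination $(c,\beta)$, the vector $c$ is supported on node
$0$. Then $c=0$ by the second equation in (\ref{eq:identity}), and $\beta=0$
since $d_{0j}\ne0$. As the $\zeta_{rj}$ vary, $Z$ therefore runs through all
$m\times p$ matrices and $Z\tilde U+C$ through all $m\times m$ matrices. This
contradiction proves the last sentence of Lemma~\ref{le:key}.

\subsubsection{All strikes}

Now assume (B). The sums of at most $p$ of the $q_{rj}$, with repetitions
allowed, form a finite family of analytic functions of $x$. We exclude the
discrete set where two of them agree without being identical. At any remaining
$x$, two terms can cancel only if their frequencies are the same
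\emph{function}. We may therefore compare frequencies as $x\to\pm\infty$,
while all coefficients stay frozen at the given $x$.

Invertible row and column operations preserve the form of
Eq.~(\ref{eq:identity}). By column operations, we arrange that the last nonzero
entries of the columns of $\tilde U$ equal one and lie in positions
$j_1<\dots<j_m$.

For the rows, attach the coordinate $\beta$ to node $0$. The \emph{top node}
$r_a$ of $(c_a,\beta_a)$ is the highest node carrying a nonzero coordinate.
After row reduction the top nodes increase with $a$ and are distinct, except
that node $0$ may occur twice. If $r_a\ne0$ we normalize $c_{ar_a}=1$. If node
$0$ occurs twice, we make its two pairs $(c_{a0},\beta_a)$ equal to $(1,0)$
and $(0,1)$.

Call a term of the expansion \emph{principal} if it uses node $r_a$ in every
row $a$ and strike $j_b$ in every column $b$. As $y\to+\infty$,
\begin{equation}\label{eq:far}
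q_{rj}=\tfrac12y^2+y\,(y_r-y-k_j)+O(1).
\end{equation}
Any other term uses an entry of $C$, a lower node or a higher strike. By
Eq.~(\ref{eq:far}) and the separation of the nodes, its frequency is eventually
smaller than every principal frequency. So the principal terms must cancel
among themselves:
\begin{equation}\label{eq:principal}
\det\Big(\bar\gamma_{ab}\,\frac{\bar F_{ab}}{\bar d_{ab}^{\,2}}\,
e^{-w\bar d_{ab}^{\,2}/2}\Big)_{a,b=1}^m\equiv0.
\end{equation}
A bar means evaluation at $(r_a,j_b)$. Thus $\bar d_{ab}=\bar y_a-\bar k_b$,
with $\bar y_a$ nondecreasing and $\bar k_b$ strictly decreasing. Also
$\bar\gamma_{ab}=1$ unless $r_a=0$, in which case
$\bar\gamma_{ab}=c_{a0}+\beta_a\bar d_{ab}$.

A permutation $\pi$ contributes the frequency
$Q_\pi=\frac12\sum_a\bar d_{a\pi(a)}^{\,2}$. Summation by parts gives
\begin{equation}\label{eq:deficit}
Q_{\rm id}-Q_\pi=\sum_{a,b<m}(\bar y_{a+1}-\bar y_a)(\bar k_b-\bar k_{b+1})\,
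n_{ab}(\pi),
\end{equation}
where $n_{ab}(\pi)=\min(a,b)-\#\{s\le a:\pi(s)\le b\}\ge0$. These integers
determine $\pi$, and $n_{aa}=0$ exactly when $\pi$ preserves $\{1,\ldots,a\}$.
The transposition $(a,a+1)$ has $n_{aa}=1$ and all other entries zero. There
are four cases.

\paragraph{The top nodes are distinct and all $\bar\gamma_{aa}\ne0$.}
The identity alone has the largest frequency, and its coefficient is nonzero.
This contradicts Eq.~(\ref{eq:principal}).

\paragraph{Node $0$ is the top node of rows $l$ and $l+1$.}
The largest frequency is shared by the identity and the transposition
$(l,l+1)$ only. Their total coefficient is a nonzero multiple of
$\bar k_l-\bar k_{l+1}$, again a contradiction.

\paragraph{Node $0$ occurs once, in row $l$, with $\bar\gamma_{ll}=0$ and
$m\ge2$.}
Then $\beta_l\ne0$ and $\bar\gamma_{lb}=\beta_l(\bar k_l-\bar k_b)$. Exactly
the permutations with $\pi(l)\ne l$ have nonzero coefficients. Each of them has
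$n_{l-1,l-1}\ge1$ or $n_{ll}\ge1$. By Eq.~(\ref{eq:deficit}), their largest
frequency can be attained only by the transpositions $(l-1,l)$ and $(l,l+1)$.
So both must exist and cancel each other. This requires
\begin{equation}\label{eq:cancel}
\kappa\,\big(\bar d_{l-1,l-1}\,\bar d_{l,l+1}\,\bar d_{l+1,l}\big)^2
=\big(\bar d_{l-1,l}\,\bar d_{l,l-1}\,\bar d_{l+1,l+1}\big)^2 .
\end{equation}
The constant $\kappa$ is formed from strike differences and the factors
$e^{B(k_j,\chi_r)}$, because $\beta_l$ and the factors $e^{-B(y_r,\chi_r)}$ are
common to both terms. It depends on the indices involved, but not on $x$ or on
the functionals.

Both sides of Eq.~(\ref{eq:cancel}) are analytic in $x$. Of the six distances,
$\bar d_{l-1,l-1}$ is strictly the smallest. It vanishes for some $x$, since
each $y_r$ runs over all of $\R$. At that point the left side is zero and the
right side is positive. Hence Eq.~(\ref{eq:cancel}) holds only on a discrete
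set. We exclude these sets for the finitely many choices of indices.

\paragraph{Node $0$ is the top node, with $\bar\gamma_{11}=0$ and $m=1$.}
Then $c_{10}=-\beta_1\bar d_{11}\ne0$. By the second equation in
(\ref{eq:identity}), $c_{1r}\ne0$ at some other node, which must be lower. Take
the lowest such node $r$ and the highest strike $j$ with $\tilde U_{j1}\ne0$.
Eq.~(\ref{eq:far}) also holds as $y\to-\infty$, and there $q_{rj}$ exceeds all
other frequencies present. Its coefficient
$c_{1r}\tilde U_{j1}F_{rj}/q_{rj}$ is nonzero, which contradicts
Eq.~(\ref{eq:identity}).

\medskip\noindent
This proves Lemma~\ref{le:key}.\qed

\subsection{Different maturities}\label{sec:mat}

We now prove (a). Fix $\chi$, and take $x$ outside the exceptional sets of
Lemma~\ref{le:key} for all the maturities present. The columns $D1$ and $DS$
are independent, so the row vectors annihilating both form a space
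$\mathcal H$ of dimension $R$. If there is a bankruptcy coordinate we drop it.
It is determined by the others through the bond, and it acts trivially on $S$
and the $u_j$. Then $A$ has full column rank exactly when
\begin{equation}\label{eq:onto}
\mathcal H\to\C^n,\qquad\ell\mapsto\big(\ell u_1(t),\ldots,\ell u_n(t)\big)
\end{equation}
is onto. The minors of this map are holomorphic on the convex set
$\{t\in\mathcal U:\re t<T\}$. So if it is onto at one point, it is onto off a
discrete set.

We use induction on the number of maturities, starting from the empty set of
options. Let $u_1,\ldots,u_p$ be the options which expire at $T$. The others
are holomorphic at $\tau=0$, and by induction they have rank $n-p$ on
$\mathcal H$ off a discrete set. Over the field of meromorphic germs at
$\tau=0$, the functionals in $\mathcal H$ annihilating them form a space of
dimension $R-n+p\ge p$.

Choose $p$ independent ones and write them in the form (\ref{eq:ell}). Multiply
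their coefficient matrix by the inverse of a $p\times p$ submatrix whose
determinant has the lowest order at $\tau=0$. By Cramer's rule the new
coefficients are holomorphic. They contain an identity block, so they are
independent at $\tau=0$. By Lemma~\ref{le:key}, for small $\tau\in\Omega$ off a
discrete set, these functionals have rank $p$ on $u_1,\ldots,u_p$. They
annihilate the later options, so the map (\ref{eq:onto}) has rank $n$.

Thus for almost every $x$ the rank drops for at most countably many
$t\in[0,T)$, and (a) follows from Fubini's theorem. Without (B), the excluded
pairs of $x$ and strikes are given by finitely many equations between
continuous functions. They form a Borel set whose section at each $x$ is null,
so Fubini's theorem gives (a) for almost all strikes.

\subsection{The hedge ratios}

For (b) we keep $R$ of the options. Since $Y_t$ has a density, (a) shows that
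$A$ is invertible $dt\times d\Q$-almost everywhere up to bankruptcy. The price
$V$ of any claim is a martingale which stops at bankruptcy, so
\[
dV_t=\xi^0_t\,dW_t+\sum_{r=1}^R\xi^r_t\,(dN^r_t-\lambda_r\,dt)
\]
for predictable $\xi$. Define
\begin{equation}\label{eq:hedge}
\phi_t=A(t,\log S_{t-},\chi_{t-})^{-1}
\big(\xi^0_t,\,V_{t-},\,V_{t-}+\xi^1_t,\ldots,V_{t-}+\xi^R_t\big)^\top.
\end{equation}
Where $A$ is singular, and after bankruptcy, we hold only bonds. The null set
where $A$ is singular contributes to none of the integrals. By It\^o's rule and
associativity of the vector stochastic integral, this portfolio has value $V$
and gains $dV$. This proves (b).

In (c), replication would match the exposures to $W$ and to every $N^r$ almost
everywhere before the first jump. The column of the further option would then
depend on the other columns on a set of positive measure. This contradicts (a)
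for $n+1\le R$ options, and Theorem~\ref{th:main} is proved.\qed

\subsection{A symmetry which destroys completeness}

Condition (B) cannot be replaced by smoothness. The example uses put-call
symmetry \cite{CL}, that is, invariance under the exchange of stock and bond.
Take one credit state, constant $\sigma$ and $R=4$. Let $J_1\le-1$ be smooth,
equal to $-2x$ on $[1,2]$ and to $-1$ outside $[0,3]$. Put
\[
J_2=J_1-1,\quad J_3(x)=-J_1(-x),\quad J_4(x)=-J_2(-x),\quad
\lambda_r=e^{-J_r/2}.
\]
Then (A1) and (A2) hold. If we write prices as $f=e^{x/2}h$, the generator acts
on $h$ as
\[
\frac{\sigma^2}2\Big(h''-\frac h4\Big)+\sum_{r=1}^4\Big(h(x+J_r)
-h\cosh\frac{J_r}2-2h'\sinh\frac{J_r}2\Big).
\]
This operator commutes with $x\mapsto-x$.

Take four options with strike $1$ and any distinct maturities. Their payoff is
$e^{x/2}e^{-|x|/2}$, and $0\le u_j\le\min(S,1)$. So $e^xu_j(-x)$ is a bounded
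solution of the same pricing problem, and equals $u_j(x)$. The five portfolios
$1+S,u_1,\ldots,u_4$ therefore all have even $h$.

For $x\in[1,2]$ the jumps lead to $-x$, $-x-1$, $x+1$ and $x+2$. The columns of
the five portfolios lie in $\R^6$ and satisfy the two independent relations
$h(x)=h(-x)$ and $h(x+1)=h(-x-1)$. They are linearly dependent, so $A$ is
singular on $[1,2]$ at all times. All intensities are positive, and the
log-price spends time in $[1,2]$ with positive probability. Hence the market is
incomplete.

\section{Several stocks}

Consider now $M$ stocks with common jumps,
\[
\frac{dS^i_t}{S^i_{t-}}=\sigma_i\,dW^i_t
+\sum_{r=1}^R(\alpha^r_i-1)(dN^r_t-\lambda_r\,dt).
\]
The $\sigma_i$, $\alpha_i^r$ and $\lambda_r$ are positive constants, and the
$W^i$ have a constant invertible correlation matrix. Claims may depend on the
paths of all $W^i$ and $N^r$. An event may leave some stocks unchanged, and two
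events may move a stock by the same amount. What stock $i$ can distinguish is
described by the space
\[
E_i=\big\{(f(\alpha_i^1),\ldots,f(\alpha_i^R)):\ f:(0,\infty)\to\R,\
f(1)=0\big\}\subset\R^R .
\]

\begin{theorem}\label{th:multi}
Let $n_i$ distinct options on stock $i$ be traded, with any strikes and
maturities, together with the bond and the stocks. The market is complete up
to the first maturity $T$ if and only if
\begin{equation}\label{eq:rado}
\dim\sum_{i\in I}E_i+\sum_{i\notin I}n_i\ge R
\qquad\mbox{for all }I\subset\{1,\ldots,M\}.
\end{equation}
\end{theorem}

\subsection{Counting dimensions}

After its Wiener risk is removed with the stock, an option on stock $i$ has the
jump exposures
\[
h=\big(u(x_i+\log\alpha_i^r)-u(x_i)-(\alpha_i^r-1)\,\pd_xu(x_i)\big)_{r=1}^R
\in E_i,
\]
where $x_i=\log S^i$. By martingale representation, the market is complete
exactly when these vectors span $\R^R$ almost everywhere. So
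Eq.~(\ref{eq:rado}) is necessary.

For the converse we use Rado's theorem \cite{Rado} in its rank form. Given
subspaces $L_1,\ldots,L_n$, the largest rank of vectors $v_j\in L_j$ is the
minimum over index sets $I$ of $\dim\sum_{j\in I}L_j+n-|I|$. Under
Eq.~(\ref{eq:rado}), and after discarding surplus options, there is thus a
basis of $\R^R$ containing exactly $n_i$ vectors from $E_i$.

Let $\psi_i(\theta)=\log\mathbb E\,(S^i_1/S^i_0)^\theta$. For the options on
stock $i$ put
\[
\gamma_i(\theta)=\big((\alpha_i^r)^\theta-1-\theta(\alpha_i^r-1)\big)_{r=1}^R,
\qquad
\hat g_j(\theta)=\frac{K_j^{1-\theta}e^{(T_j-T)\psi_i(\theta)}}
{\theta(1-\theta)} .
\]
The vector $\gamma_i(\theta)$ is the relative exposure of a power tradable of
\cite{HNV}. As $\theta$ varies it spans $E_i$, since $1$, $\theta$ and the
functions $\alpha^\theta$ with $\alpha\ne1$ are independent. The $\hat g_j$ are
independent as well, as they grow at different rates for $\theta\to+\infty$.

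Independent analytic functions have a Wronskian with isolated zeros. We apply
this to the $\hat g_j$, and to the $n_i$ coordinates of $\gamma_i$ modulo the
basis vectors of the other stocks. One stock at a time, we can then replace the
vectors from $E_i$ by
\begin{equation}\label{eq:osc}
\gamma_i(\theta_i),\ \gamma_i'(\theta_i),\ldots,\gamma_i^{(n_i-1)}(\theta_i)
\end{equation}
and still have a basis. We choose $\theta_i\in(0,1)$ so that the Wronskian of
the $\hat g_j$ is also nonzero at $\theta_i$.

\subsection{Long maturities}

Fix a stock and write $n=n_i$. By Fourier inversion \cite{Lewis}, with
$\tau=T-t$,
\[
h_j=\frac1{2\pi\ii}\int_{\re\theta=\theta_i}
\gamma_i(\theta)\,\hat g_j(\theta)\,e^{\theta x_i+\tau\psi_i(\theta)}\,d\theta.
\]
This is analytic in $(\tau,x_i)$ on all of $(0,\infty)\times\R$. Symmetrizing
the $n$-fold integral (Andr\'eief's identity) gives
\begin{multline*}
h_1\wedge\dots\wedge h_n=\frac1{n!\,(2\pi\ii)^n}\int
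\gamma_i(s_1)\wedge\dots\wedge\gamma_i(s_n)\\
\times\det\big(\hat g_j(s_l)\big)\prod_{l=1}^ne^{s_lx_i+\tau\psi_i(s_l)}\,ds_l .
\end{multline*}
Set $x_i=-\tau\psi_i'(\theta_i)$ and $s_l=\theta_i+\ii\eta_l/\sqrt\tau$, and
let $\tau\to\infty$. Divided by its value at $\eta_l=0$, each exponential is
bounded by $e^{-\sigma_i^2\eta_l^2/2}$ and tends to
$e^{-\psi_i''(\theta_i)\eta_l^2/2}$.

Each of the two alternating factors is the Vandermonde determinant $\Delta(s)$
times an expression in divided differences. That expression is polynomially
bounded on the line of integration. It tends to the corresponding Wronskian at
$\theta_i$, divided by $\prod_{l<n}l!$. Finally,
\[
\int_{\R^n}\Delta(\eta)^2e^{-\psi_i''(\theta_i)|\eta|^2/2}\,d\eta>0 .
\]
By dominated convergence, a nonzero scalar multiple of
$h_1\wedge\dots\wedge h_n$ tends to the wedge product of the vectors
(\ref{eq:osc}).

We do this for all stocks at once. The determinant of all $R$ exposures is then
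nonzero at some point $(\tau,x_1,\ldots,x_M)$. Being analytic, it is nonzero
almost everywhere. The log-prices have a joint density, and
Theorem~\ref{th:multi} follows.\qed

\section{Applications in credit risk}

\subsection{Bankruptcy of the issuer}

Let bankruptcy be the only event. For a claim $V(S,t)$ with zero recovery and a
call $C(S,t)$, Eq.~(\ref{eq:hedge}) becomes
\[
\phi_C=\frac{V-S\,\pd_SV}{C-S\,\pd_SC},\qquad\phi_S=\pd_SV-\phi_C\,\pd_SC .
\]
Under the assumptions of Theorem~\ref{th:main} the denominator is nonzero
almost everywhere. No convexity of the call price, and no monotonicity of the
default intensity in $S$, is needed. Each additional crash size costs one more
option, of any new strike or maturity.

\subsection{Default correlation}

In \cite{HNV} defaults are modeled by Poisson processes stopped at their first
jump. To include them, let $\chi\in\{0,1\}^R$ record which events have
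occurred, and set $\lambda_r=0$ once event $r$ has happened. The other
intensities and the jump sizes may change at each default. Suppose that the
defaults move a reference stock by different amounts, as in (A1), and that (A2)
and (B) hold. Then any $R$ distinct options on that stock replicate every
integrable claim on the defaults up to $T$. This covers credit default swaps
and first-to-default insurance.

Theorem~\ref{th:multi} shows what happens when the amounts coincide. Take two
stocks and three events: a shock to the first, a shock to the second, and a
joint shock. If the joint shock moves each stock exactly as its own shock does,
then $\dim(E_1+E_2)=2$. No number of single-stock options completes this
market. If instead it moves the first stock by a different nonzero amount, then
Eq.~(\ref{eq:rado}) holds precisely when $n_1\ge2$ and $n_2\ge1$.

\section{Conclusions and outlook}

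For one stock with finitely many jumps, the invertibility condition of
\cite{HNV} is automatic when the extra tradables are vanilla options. It takes
one option for each kind of jump, with no restriction on strikes or maturities
beyond their being distinct. This settles the discontinuous problem of
\cite{DO} for the models of Theorem~\ref{th:main}. For several stocks with
constant coefficients, Eq.~(\ref{eq:rado}) is the only obstruction.

Some questions remain. We have not treated stochastic volatility or time
dependent jump sizes, and the volatility depends on time only through a
deterministic clock. Also, the theorems are qualitative. The hedge ratios can
be large near the null set where $A$ is singular, and it would be useful to
know which strikes keep them small.

\appendix

\section{Prices in complex time}

Here we prove Lemma~\ref{le:asym}. We use a perturbation series around the heat
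kernel, a classical tool. For heat kernels with a potential in complex time see
e.g.\ \cite{Harge}. Primes denote $y$-derivatives, a dot the $\tau$-derivative,
and $\|\cdot\|$ the supremum over $(y,\chi)$. On functions vanishing at
bankruptcy the generator is
\[
L(\tau)f=\tfrac12f''+\mu f'+\sum_{r=1}^R\lambda_r\big(f(z_r)-f\big),
\]
with coefficients taken at $t=T-\tau$. The payoff $g=\min(S,K)$ is bounded and
Lipschitz in $y$. As a distribution,
\[
f_0:=L(0)g=-\tfrac12\sigma(\log K)K\,\delta_k+h
\]
with $h$ bounded. The operator $L^0=\frac12e^{-B}\pd_y^2e^B$ has, for each
$\chi$, the heat kernel
\[
G_\tau(y,z)=(2\pi\tau)^{-1/2}\exp\Big(-\frac{(y-z)^2}{2\tau}+B(z)-B(y)\Big).
\]
The first order coefficient of $L^1(\tau)=L(\tau)-L^0$ vanishes at $\tau=0$. So
(A1) and (A2) give
\begin{equation}\label{eq:pert}
\|L^1(\tau)f\|\le C\big(\|f\|+|\tau|\,\|f'\|\big),\qquad
\|\dot L(\tau)f\|\le C\big(\|f\|+\|f'\|\big).
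\end{equation}

\paragraph{Construction.}
We look for the price in the form
\[
u=u^0+\int_0^\tau\rho(s)\,ds,\qquad u^0=g+\int_0^\tau G_sf_0\,ds,
\]
so that $v:=\dot u=G_\tau f_0+\rho$. All integrals run along straight segments.
We require
\begin{equation}\label{eq:volterra}
\rho(\tau)=\int_0^\tau G_{\tau-s}\big(L^1(s)v(s)+\dot L(s)u(s)\big)\,ds .
\end{equation}
Fix $\kappa>0$, and let $\tau\in\Omega$ satisfy $\re(1/\tau)\ge\kappa$. Put
$\eps=|\tau|$, which is bounded. The constants below depend on $\kappa$ but not
on $\tau$. Since $B$ is Lipschitz, for $0<\theta\le1$ and $d=y-z$,
\begin{align*}
|G_{\theta\tau}(y,z)|&\le C\eps^{-1/2}\theta^{-1/2}e^{-\kappa d^2/4\theta},\\
|\pd_yG_{\theta\tau}(y,z)|&\le C\eps^{-3/2}
\big(|d|\theta^{-3/2}+\theta^{-1/2}\big)e^{-\kappa d^2/4\theta}.
\end{align*}
Integrating over $z$, taking suprema and integrating over $\theta$, we obtain
\begin{align}
\|G_{\theta\tau}f\|+\eps\theta^{1/2}\|(G_{\theta\tau}f)'\|
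&\le C\eps^{-1/2}\|f\|,\label{eq:b1}\\
\|G_{\theta\tau}f_0\|+\eps\theta\,\|(G_{\theta\tau}f_0)'\|
&\le C(\eps\theta)^{-1/2},\label{eq:b2}\\
\|u^0(\theta\tau)\|+\|u^0(\theta\tau)'\|&\le C\eps^{-1/2}.\label{eq:b3}
\end{align}
The last bound uses that
$\int_0^1|d|\theta^{-3/2}e^{-\kappa d^2/4\theta}d\theta$ is bounded in $d$.

Use the norm $\|f\|_\eps=\|f\|+\eps\|f'\|$, and consider
Eq.~(\ref{eq:volterra}) at the point $\theta\tau$. By
Eqs.~(\ref{eq:pert})--(\ref{eq:b3}), the part of its right side which does not
contain $\rho$ has norm at most
\[
C\eps\int_0^\theta\big(\eps(\theta-\vartheta)\big)^{-1/2}
(\eps\vartheta)^{-1/2}\,d\vartheta=C\pi .
\]
The part linear in $\rho$ has norm at most
\[
C\eps^{1/2}\int_0^\theta(\theta-\vartheta)^{-1/2}
\sup_{\vartheta'\le\vartheta}\|\rho(\vartheta'\tau)\|_\eps\,d\vartheta .
\]
The $n$-th term of the iteration is therefore bounded by
$C^{n+1}/\Gamma(1+n/2)$. The series converges uniformly, and
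\begin{equation}\label{eq:rho}
\|\rho(\tau)\|+|\tau|\,\|\rho(\tau)'\|\le C .
\end{equation}
By dominated convergence, each term and its $y$-derivative are continuous in
$(\tau,y)$ and holomorphic in $\tau$. Since $\kappa$ is arbitrary, $\rho$ and
$\rho'$ have these properties on all of $\Omega$. So $u$ is holomorphic on
$\Omega$, and so is $u'$ for $y\ne k$.

\paragraph{Identification with the price.}
Let $\tau$ be real. By Eq.~(\ref{eq:volterra}), in the sense of distributions,
\[
\dot v=Lv+\dot Lu=\pd_\tau(Lu).
\]
As $\tau\downarrow0$, the bounds above, applied on a fixed real segment, give
$\rho\to0$ and $u\to g$ uniformly. Hence $v-Lu\to f_0-L(0)g=0$, and therefore
$\dot u=Lu$.

In this equation $\dot u$ and the jump terms are continuous. Solving it as an
ordinary differential equation in $y$ shows that $u\in C^{1,2}$. By It\^o's
rule, $u(T-t,Y_t,\chi_t)$, set to zero at bankruptcy, is a bounded martingale.
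Its terminal value is $\min(S_T,K)$, so $u$ is the price.

\paragraph{Asymptotics.}
Let $w=1/\tau=1+\ii\omega$. For large $\omega$ we have $\tau\in\Omega$, and we
may take $\kappa=1$. The Dirac mass in $f_0$ contributes $-w^{1/2}Fe^{-wq}$ to
$v$. It contributes $w^{1/2}(d+O(|\tau|))Fe^{-wq}$ to $\tau v'$, where now
$d=y-k$. The function $h$ contributes to $v$ the amount
\[
\Big(\frac w{2\pi}\Big)^{1/2}\int e^{-\ii\omega(y-z)^2/2}\,
e^{-(y-z)^2/2+B(z)-B(y)}h(z)\,dz .
\]
Take $(y-z)^2/2$ as the variable on each side of $y$. The Riemann--Lebesgue
lemma then shows that the integral tends to zero. The same holds in $\tau v'$,
where the integrand has the extra factor $z-y-\tau B'(y)$. By
Eq.~(\ref{eq:rho}), $\rho$ contributes $O(1)$ to both. This gives the first two
formulas of the lemma.

Next, $u$ is bounded along the curve, by Eqs.~(\ref{eq:b2}) and (\ref{eq:rho}).
Finally,
\[
\frac{du'}{dw}=-\frac{\tau v'}w=-w^{-1/2}\big(d\,Fe^{-wq}+o(1)\big).
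\]
As $q>0$, the oscillating term has a bounded integral along $\re w=1$. The
remainder integrates to $o(|w|^{1/2})$, and the lemma is proved.\qed

\end{document}
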